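# Semi-unification is undecidable with seven variables and decidable with three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudenhefner proved that semi-unification is RE-complete under many-one reductions, already for two inequalities. His instances contain an unbounded number of variables. We prove RE-completeness for instances with seven variables, nineteen inequalities and fixed left-hand sides. With two inequalities, forty variables suffice. In the other direction, we prove that semi-unification with three variables is decidable, extending Leiß's two-variable theorem of 1989.

## 1. Introduction

Terms are finite first-order terms. Except in Theorem 3 and Section 5, they are built from variables and one binary symbol $\to$, which associates to the right.

An instance of *semi-unification* is a finite list of inequalities $\sigma_i\le\tau_i$ between terms. A *solution* is a substitution $\varphi$ such that, for each $i$, some substitution $\psi_i$ satisfies $\psi_i\varphi\sigma_i=\varphi\tau_i$. When we count variables, we count the distinct variables of the instance. Solutions may use any variables.

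### Previous results

Kfoury, Tiuryn and Urzyczyn [4] proved that semi-unification is undecidable. Pudlák [7] showed that one inequality is decidable and that the general case reduces to two. The strongest hardness result I know is the following.

**Theorem (Dudenhefner [2]).** *Turing machine halting constructively many-one reduces to semi-unification, which is therefore RE-complete. This holds already for two inequalities with equal right sides (right-uniform), and for two inequalities with equal left sides (left-uniform).*

For a bounded number of variables, the best result I know is due to Leiß [5]: semi-unification in two variables is decidable. I know of no earlier undecidability result for any fixed number of variables.

The reductions in [1, 2] use one variable per machine state. Choosing a universal machine does not remove this dependence. The reductions pass through sets of "simple constraints", and there are only finitely many such sets over a fixed set of variables.

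### New results

Let $\Sigma$ be the following fixed system in the seven variables $a,b,y,R,S,H,T$:

$$
\begin{aligned}
(a\to b\to y)\to y\ &\le\ R\to y, &&(1)\\
(a\to b\to R)\to y\ &\le\ S\to R, &&(2)\\
(a\to S\to b)\to y\ &\le\ H\to(y\to a), &&(3)\\
(S\to a)\to(y\to b)\ &\le\ H\to T, &&(4)\\
((S\to a)\to b)\to y\ &\le\ T\to(S\to b). &&(5)
\end{aligned}
$$

**Theorem 1.** *From any instance $I$ one can compute, in polynomial time, terms $\rho_1,\dots,\rho_{14}$ in the two variables $H,T$ such that $I$ is solvable if and only if*
$$\Sigma\cup\{H\le\rho_1,\ \dots,\ H\le\rho_{14}\}$$
*is solvable. Hence semi-unification with seven variables is RE-complete under many-one reductions.*

**Theorem 2.** *There is a fixed pair of inequalities in 40 variables, with a hole in one right side, for which the following problem is RE-complete: given a term in $H,T$, is the pair solvable when that term fills the hole? The same holds for a right-uniform pair in 41 variables, with the hole in the common right side, and for a left-uniform pair in 42 variables.*

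**Theorem 3.** *Over any finite signature, semi-unification with at most three variables and arbitrarily many inequalities is decidable.*

Dudenhefner's theorem is the only earlier result on semi-unification that the proofs rely on. Our reductions translate solutions explicitly in both directions, so the composite reduction from halting remains constructive. Unlike [2], the present proofs have not been mechanized. The cases of four, five and six variables remain open.

## 2. Preliminaries

Positions are words over $\{0,1\}$, and $t|_p$ is the subterm of $t$ at $p$. Thus $(t_0\to t_1)|_i=t_i$. **An equation involving $t|_p$ includes the assertion that $p$ is a position of $t$.** With this convention, $t|_p=t|_q$ implies $(\psi t)|_p=(\psi t)|_q$ for every substitution $\psi$.

Write $[i]$ for the word $1^i0$. The list $t_0\to\dots\to t_m\to t$ has its entry $t_i$ at position $[i]$.

The *path term* $P_p(t)$ is defined by
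$$P_\varepsilon(t)=t,\qquad P_{0p}(t)=P_p(t)\to\alpha,\qquad P_{1p}(t)=\alpha\to P_p(t),$$
where each side leaf $\alpha$ is a new variable. The term $Z_p(t)$ is defined in the same way, but with the variable $T$ at every side leaf.

If $p$ is a position of a term $r$, then so are the positions of all side leaves of $P_p(t)$. Since these leaves are distinct variables not occurring in $t$, we obtain:

**(M)** A substitution on the variables of $t$ that maps $t$ to $r|_p$ extends to one that maps $P_p(t)$ to $r$. In particular, suppose $P_p(\alpha)$ and $P_q(\alpha)$ share only the variable $\alpha$, and $r|_p=r'|_q$. Then a single substitution maps them to $r$ and $r'$ respectively.

The next lemma is a version of Pudlák's reduction [7], with the variables counted. The left-uniform step follows [2].

**Lemma 4.** *Let $I=(\sigma_i\le\tau_i)_{1\le i\le m}$ with $m\ge2$. Let $V_1$ be its set of variables. For $i\ge2$, let $V_i$ be the set of variables of $\sigma_i,\dots,\sigma_m$. One can compute in polynomial time an equisolvable pair of inequalities with $\sum_i|V_i|$ variables. One more variable makes the pair right-uniform. Alternatively, two more make it left-uniform.*

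*Proof.* Take a copy $\alpha^i$ of each $\alpha\in V_i$, with $\alpha^1=\alpha$. Let $\sigma_i^i$ be $\sigma_i$ written in the $i$-th copies.

The left side of the first inequality joins by arrows all $\alpha^i$ with $i<m$ and $\alpha\in V_{i+1}$. Its right side joins the corresponding $\alpha^{i+1}$ in the same order. The second inequality is
$$\sigma_1^1\to\dots\to\sigma_m^m\ \le\ \tau_1\to\dots\to\tau_m.$$

If $\varphi$ solves the pair with matching substitutions $\psi$ and $\psi'$, then $\psi'\psi^{i-1}\varphi\sigma_i=\varphi\tau_i$. So $\varphi$ solves $I$.

Conversely, let $\varphi,\psi_1,\dots,\psi_m$ solve $I$. Choose renamings $\kappa_1=\mathrm{id},\kappa_2,\dots,\kappa_m$ of the variables occurring in $\varphi(V_1)$, with pairwise disjoint images. Put $\varphi\alpha^i=\kappa_i\varphi\alpha$. The first inequality is matched by $\kappa_i\beta\mapsto\kappa_{i+1}\beta$, and the second by $\kappa_i\beta\mapsto\psi_i\beta$.

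Finally, let $\gamma,\delta$ be new variables. A pair $s_0\le t_0$, $s_1\le t_1$ is equisolvable with each of
$$\{s_0\to\gamma\le t_0\to t_1,\quad \gamma\to s_1\le t_0\to t_1\},$$
$$\{s_0\to s_1\le t_0\to\gamma,\quad s_0\to s_1\le\delta\to t_1\}.$$
A solution of either system solves the pair. Given a solution $\varphi,\psi_0,\psi_1$ of the pair, let $\varphi\gamma$ be a new variable for the first system. For the second, put $\varphi\gamma=\psi_0\varphi s_1$ and $\varphi\delta=\psi_1\varphi s_0$. ∎

## 3. Seven variables

By Lemma 4 we may assume that $I=\{\sigma\le\tau_0,\ \sigma\le\tau_1\}$.

The values of $H$ and $T$ will be lists. The list $H$ stores *links*, which are pairs of long path terms ending in a common variable. An inequality $H\le\rho$ can match a link against $H$ and $T$, and so impose an equation between two deep positions. The list $T$ is scratch space and never occurs on a left side.

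The system $\Sigma$ forces one link. Seven uses of a link force a new link about twice as long, so with fourteen inequalities each link can have two children. The last generation of links writes out $I$.

### 3.1 Words

For $c\ge6$ and $0\le i\le c$, define
$$A_c=[c]\,1^{c-6},\qquad B_c=[c][c]\,1^{2c-6},$$
$$u_c=[6]\,1^{2c-6},\qquad v_c=1^c,\qquad \langle i\rangle_c=[i]\,1^{c-6}.$$
Adding the lengths of adjacent runs of 1s gives
$$A_c=1^{c-i}\langle i\rangle_c,\qquad B_c=1^{c-i}\langle i\rangle_c\,u_c=[c]\,1^{c-i}\langle i\rangle_c\,v_c, \tag{6}$$
$$\langle i\rangle_c\,v_cu_c=[i]A_{2c},\qquad \langle i\rangle_c\,v_cu_cu_cv_cv_c=[i]B_{2c}. \tag{7}$$

An *instruction of size $c$* is an expression
$$X\langle i\rangle w\doteq T\langle j\rangle,\qquad X\in\{H,T\},\quad w\in\{u,v\},\quad 0\le i,j\le c.$$
A substitution $\varphi$ *satisfies* it if $(\varphi X)|_{\langle i\rangle_c w_c}=(\varphi T)|_{\langle j\rangle_c}$.

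### 3.2 Links and their instructions

Let $Q$ be the set of subterms of $\sigma\to\tau_0$ and $\sigma\to\tau_1$. Let $M\ge2$ be the least power of two with $M\ge|Q|$. Put
$$C=12M,\qquad \ell=2M+2.$$

The links are numbered $0,\dots,M$. The parent of a link $n\ge1$ is $\pi(n)$, where $\pi(1)=0$ and $\pi(n)=\lceil n/2\rceil$ for $n\ge2$. Define sizes by $c(0)=6$ and $c(n)=2c(\pi(n))$.

For $n\ge1$ we have $c(n)=12\cdot2^{\lceil\log_2n\rceil}$, and therefore $c(\pi(n))\ge6n$. Each link has at most two children. The $M/2$ links with $n>M/2$ have no children and have size $C$.

Say that *link $n$ holds* under $\varphi$ if
$$(\varphi H)|_{[2n]B_{c(n)}}=(\varphi H)|_{[2n+1]A_{c(n)}}.$$

We assign to each link $n$ a list of at most fourteen instructions of size $c(n)$.

**Building instructions.** For each $1\le n\le M$, put $k=6(n-1)$ and assign to $\pi(n)$ the seven instructions
$$
\begin{gathered}
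H\langle 2n\rangle v\doteq T\langle k+1\rangle,\qquad
T\langle k+1\rangle u\doteq T\langle k+2\rangle,\qquad
T\langle k+2\rangle u\doteq T\langle k+3\rangle,\\
T\langle k+3\rangle v\doteq T\langle k+4\rangle,\qquad
T\langle k+4\rangle v\doteq T\langle k+6\rangle,\\
H\langle 2n+1\rangle v\doteq T\langle k+5\rangle,\qquad
T\langle k+5\rangle u\doteq T\langle k+6\rangle.
\end{gathered}\tag{8}
$$
All indices are at most $6n\le c(\pi(n))$. If $\varphi$ satisfies (8), then link $n$ holds: by (7), both sides of its equation equal $(\varphi T)|_{\langle k+6\rangle_{c(\pi(n))}}$.

**Input instructions.** Fix a bijection $r\mapsto j_r$ from $Q$ to $\{6M+1,\dots,6M+|Q|\}$. Take the following instructions of size $C$:
$$
\begin{gathered}
T\langle j_r\rangle u\doteq T\langle j_{r_0}\rangle,\qquad
T\langle j_r\rangle v\doteq T\langle j_{r_1}\rangle
\qquad\text{for each } r=(r_0\to r_1)\in Q,\\
H\langle\ell\rangle u\doteq T\langle j_\sigma\rangle.
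\end{gathered}\tag{9}
$$
All indices are at most $7M\le C$. There are at most $2M+1\le14\cdot M/2$ of these instructions. Distribute them among the links $n>M/2$, at most fourteen to each.

### 3.3 The terms $\rho_e$

For $1\le e\le14$, let
$$\rho_e=\rho_{e,0}\to\rho_{e,1}\to\dots\to\rho_{e,\ell}\to T,$$
with entries defined as follows.

Let $0\le n\le M$ and $c=c(n)$. If the $e$-th instruction of link $n$ is $X\langle i\rangle w\doteq T\langle j\rangle$, put
$$
\rho_{e,2n}=\begin{cases}Z_{1^{c-i}}(X)&\text{if }w=u,\\ Z_{[c]1^{c-i}}(X)&\text{if }w=v,\end{cases}
\qquad\qquad \rho_{e,2n+1}=Z_{1^{c-j}}(T).
$$
By (6), a substitution $\varphi$ satisfies this instruction if and only if
$$(\varphi\rho_{e,2n})|_{B_c}=(\varphi\rho_{e,2n+1})|_{A_c}. \tag{10}$$
If link $n$ has no $e$-th instruction, put $\rho_{e,2n}=Z_{B_c}(T)$ and $\rho_{e,2n+1}=Z_{A_c}(T)$. Then (10) holds for every $\varphi$.

For the last entry, let $j=j_{\sigma\to\tau_{e\bmod2}}$ and put
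$$\rho_{e,\ell}=Z_{1^{C-j}}(T).$$
The word $D=[C]1^{2C-6}$ satisfies
$$[\ell]D=\langle\ell\rangle_C\,u_C,\qquad D=1^{C-j}\langle j\rangle_C\,v_C. \tag{11}$$

Each $\rho_e$ contains only the variables $H,T$, has size $O(M^2)$, and is computable in polynomial time. Let
$$I^*=\Sigma\cup\{H\le\rho_e:1\le e\le14\}.$$

### 3.4 If $I^*$ is solvable, so is $I$

Let $\varphi$ solve $I^*$, with $\psi_e\varphi H=\varphi\rho_e$.

**Link 0 holds.** Consider (1)–(5) in order. In each, the last symbols $y$, $R$ or $S$ displayed in the two halves of the left side give two occurrences of $\varphi y$ after applying $\varphi$. The right side must have equal subterms at these two positions. This gives, in turn,
$$
\begin{gathered}
(\varphi R)|_{11}=\varphi y,\qquad
(\varphi S)|_{1^4}=\varphi R\quad\text{(hence }(\varphi S)|_{1^6}=\varphi y\text{)},\\
(\varphi H)|_{10\,1^6}=\varphi(y\to a),\qquad
(\varphi H)|_{0\,1^6}=(\varphi T)|_0,\qquad
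(\varphi T)|_{00\,1^6}=\varphi(S\to b).
\end{gathered}\tag{12}
$$
Thus $\varphi H$ has the subterm $\varphi y$ at both $0\,1^60\,1^60\,1^6=[0]B_6$ and $10\,1^60=[1]A_6$.

**All instructions are satisfied.** If link $n$ holds, applying $\psi_e$ to its equation gives (10). So all instructions of link $n$ are satisfied, and by (8) its children hold. By induction, all links hold and all instructions are satisfied.

Write $u=u_C$ and $v=v_C$. For $r\in Q$, let $t_r=(\varphi T)|_{\langle j_r\rangle_C}$. By (9), these subterms exist, and
$$t_r|_u=t_{r_0},\qquad t_r|_v=t_{r_1}\qquad\text{for }r=(r_0\to r_1)\in Q. \tag{13}$$
By (9) and (11), with $i=e\bmod2$,
$$\psi_et_\sigma=\psi_e\big((\varphi H)|_{[\ell]D}\big)=(\varphi\rho_{e,\ell})|_D=t_{\sigma\to\tau_i}|_v=t_{\tau_i}. \tag{14}$$

**Decoding.** Choose distinct variables $x_t$, one for each term $t$. Define
$$\operatorname{dec}(t)=\begin{cases}\operatorname{dec}(t|_u)\to\operatorname{dec}(t|_v)&\text{if }u\text{ and }v\text{ are both positions of }t,\\ x_t&\text{otherwise.}\end{cases}$$
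Put $\psi'_e(x_t)=\operatorname{dec}(\psi_et)$. Substitution preserves positions, so induction on $t$ gives $\psi'_e\operatorname{dec}(t)=\operatorname{dec}(\psi_et)$.

For each variable $\alpha\in Q$, put $\varphi'\alpha=\operatorname{dec}(t_\alpha)$. By (13), $\varphi'r=\operatorname{dec}(t_r)$ for all $r\in Q$. By (14), $\psi'_e\varphi'\sigma=\varphi'\tau_{e\bmod2}$. Taking $e=1,2$ shows that $\varphi'$ solves $I$.

### 3.5 If $I$ is solvable, so is $I^*$

Suppose $\psi'_i\varphi'\sigma=\varphi'\tau_i$ for $i=0,1$. After renaming, none of $a,b,y$ occurs in $\varphi'\sigma$. All new variables below are distinct from each other and from those already in use.

**Encoding.** The word $u_C$ begins with $1^60$ and $v_C$ begins with $1^7$, so neither is a prefix of the other. Let $*$ be a new variable. Put $\operatorname{enc}(\alpha)=\alpha$ for variables $\alpha$. Let $\operatorname{enc}(r_0\to r_1)$ be the smallest term with $\operatorname{enc}(r_0)$ at $u_C$, with $\operatorname{enc}(r_1)$ at $v_C$, and with $*$ at all remaining leaves.

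Consider the substitution that fixes $*$ and sends each variable $\alpha$ of $\varphi'\sigma$ to $\operatorname{enc}(\psi'_i\alpha)$. By induction on terms, it maps
$$\operatorname{enc}(\varphi'\sigma)\ \longmapsto\ \operatorname{enc}(\varphi'\tau_i). \tag{15}$$

**The substitution $\varphi$.** Let $\varphi$ fix $a,b,y$, and put
$$\varphi R=P_{11}(y),\qquad \varphi S=P_{1^4}(\varphi R),$$
$$g_0=P_{0\,1^6}(\varphi S\to b),\qquad h_0=P_{1^6}(g_0),\qquad h_1=P_{1^6}(y\to a).$$
Then $h_0$ and $h_1$ have the forms $P_{B_6}(y)$ and $P_{A_6}(y)$, and they share only $y$.

With new variables $\alpha_1,\dots,\alpha_M,\omega$, put
$$h_{2n}=P_{B_{c(n)}}(\alpha_n),\qquad h_{2n+1}=P_{A_{c(n)}}(\alpha_n)\qquad(1\le n\le M),$$
$$h_\ell=P_D(\operatorname{enc}(\varphi'\sigma)),\qquad \varphi H=h_0\to\dots\to h_\ell\to\omega.$$

Let $\varphi T=g_0\to\dots\to g_{6M+|Q|}\to y$, with the remaining entries as follows.

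* Let $1\le n\le M$, $k=6(n-1)$ and $c=c(\pi(n))$. The entries $g_{k+1},\dots,g_{k+6}$ are obtained by applying $P_{1^{c-6}}$ to the six terms
$$(\varphi H)|_{\langle2n\rangle v},\quad(\varphi H)|_{\langle2n\rangle vu},\quad(\varphi H)|_{\langle2n\rangle vuu},\quad(\varphi H)|_{\langle2n\rangle vuuv},\quad(\varphi H)|_{\langle2n+1\rangle v},\quad\alpha_n.$$
Here all words carry the subscript $c$. The positions exist by (7).
* For $r\in Q$, put $g_{j_r}=P_{1^{C-6}}(\operatorname{enc}(\varphi'r))$.

By construction and (7), $\varphi$ satisfies all instructions (8). By the definition of $\operatorname{enc}$ and (11), it satisfies (9). It also satisfies the equations (12).

**The inequalities of $\Sigma$.** After applying $\varphi$, each left side has the form $P_p(y)\to P_q(y)$, and its two halves share only $y$. The corresponding equation in (12) says that the right side has equal subterms at $0p$ and $1q$. So (M) gives the required match.

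**The inequalities $H\le\rho_e$.** The groups
$$\{h_0,h_1\},\ \dots,\ \{h_{2M},h_{2M+1}\},\ \{h_\ell\},\ \{\omega\}$$
have pairwise disjoint sets of variables, so we can match them separately.

All instructions are satisfied, so (10) holds for every $n$. By (M), the pair $(h_{2n},h_{2n+1})$ can be mapped to $(\varphi\rho_{e,2n},\varphi\rho_{e,2n+1})$.

By (11), $(\varphi\rho_{e,\ell})|_D=\operatorname{enc}(\varphi'\tau_{e\bmod2})$. By (15) and (M), $h_\ell$ can be mapped to $\varphi\rho_{e,\ell}$.

Finally, map $\omega$ to $\varphi T$. The union of these substitutions maps $\varphi H$ to $\varphi\rho_e$.

Thus $I$ and $I^*$ are equisolvable. Solvability is recursively enumerable, and RE-hardness follows from Dudenhefner's theorem. This proves Theorem 1. ∎

## 4. Two inequalities

Apply Lemma 4 to $I^*$, listing its inequalities in the order (2), (3), (4), (5), (1), followed by the fourteen inequalities $H\le\rho_e$. Then $|V_1|=7$ and
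$$V_2=V_3=V_4=\{a,b,y,S,H\},\qquad V_5=\{a,b,y,H\},\qquad V_6=\dots=V_{19}=\{H\}.$$
The resulting pair has $7+15+4+14=40$ variables. It depends on $I$ only through the subterm $\rho_1\to\dots\to\rho_{14}$ of its second right side, and this is a term in $H,T$. The two uniform variants in Lemma 4 have 41 and 42 variables. This proves Theorem 2. ∎

## 5. Three variables

We now allow any finite signature, including constants. We show that a solvable three-variable instance has a solution of computably bounded size.

The method is a variant of the redex procedure of [4], guided by an arbitrary solution. Lemma 5 is related to Henglein's extended occurs check [3] and to the quasi-monadic case of Leiß and Henglein [6]. Lemma 6 is where the bound of three variables is used.

### 5.1 Unary terms and forks

Let $h(t)$ be the height of $t$. Substitution never decreases height, and proper subterms have smaller height.

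A term is *unary* if it contains exactly one variable, possibly several times. For unary $w$, write $w[r]$ for the result of replacing that variable by $r$. If $d$ is the greatest depth of the variable in $w$, then $h(w[r])=\max(h(w),\,d+h(r))$. Hence:

**(U)** The difference $h(w[r])-h(r)$ is at most $h(w)$, and it is a non-increasing function of $h(r)$.

A *fork* is a term that contains at least two distinct variables and is not of the form $w[r]$ with $w$ a non-variable unary term. We use two facts.

* Every term with at least two variables is $w[r]$ for some fork $r$ and some unary $w$, where $w$ may be a variable. This follows by induction on height.
* If $t$ is not a variable and some instance of $t$ is a fork, then $t$ is a fork. Otherwise $t$ is ground or equals $w[r]$ with $w$ a non-variable unary term, and both properties are preserved by substitution.

### 5.2 A guided procedure

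Let $I=(\sigma_i\le\tau_i)_i$ have exactly the variables $x,y,z$, adding trivial inequalities if necessary. Let $N\ge2$ bound the size of $I$ and all arities. Suppose that $\varphi,(\psi_i)_i$ solve $I$. Name the variables so that
$$h(\varphi z)\le h(\varphi y)\le h(\varphi x).$$

A *state* is a pair of substitutions $(\theta,\chi)$ with $\chi\theta=\varphi$ on $x,y,z$. Its *current instance* is $J=\theta I$, whose size is written $|J|$. A subterm of $J$ means a subterm of one of its sides. The *value* of such a subterm $r$ is $\chi r$. The initial state is $(\mathrm{id},\varphi)$.

A *redex* is a pair $(i,p)$ such that $\alpha=(\theta\tau_i)|_p$ is a variable and $s=(\theta\sigma_i)|_p$ exists and is not a variable. In that case $\chi\alpha=\psi_i\chi s$. To *expand* the redex, replace $\alpha$ everywhere by a copy of $s$ in new variables. The copy of a variable $\beta$ receives the value $\psi_i\chi\beta$.

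Repeatedly perform the first applicable step in the following list.

* **(S1)** If a variable $\alpha$ of $J$ and a subterm $r\ne\alpha$ of $J$ have the same value, replace $\alpha$ by $r$.
* **(S2)** If there is a redex with $s$ ground, expand it.
* **(S3)** Suppose there is a redex with $s=w[r]$, where $w$ is unary and $r$ is a fork. If $\psi_i\chi r$ is the value of a non-variable subterm $r'$ of $J$, replace $\alpha$ by $w[r']$. Otherwise expand the redex.
* **(S4)** If there is a redex with $s$ unary, expand it.

Each step replaces a variable $\alpha$ by a different term of the same value. Comparing heights of values shows that this term does not contain $\alpha$. So (S1), (S2) and the first case of (S3) reduce the number of variables of $J$, while (S4) preserves it.

The replacing term has size at most $|J|^2$. After $k$ steps, therefore,
$$|J|\le N^{3^k}. \tag{16}$$

**If no step applies, then $\theta$ solves $I$.** First, distinct subterms of $J$ have distinct values. Otherwise, descending to a position where they disagree would yield an application of (S1).

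Next, there is no redex, and $\psi_i\chi\theta\sigma_i=\chi\theta\tau_i$. By induction on positions, every position of $\theta\sigma_i$ is a position of $\theta\tau_i$, and the function symbols of $\theta\sigma_i$ agree with those of $\theta\tau_i$. Two occurrences of the same variable in $\theta\sigma_i$ face subterms of $\theta\tau_i$ of equal value, and these subterms are therefore equal. Thus $\theta\tau_i$ is an instance of $\theta\sigma_i$.

It remains to bound the number of steps computably in $N$, independently of $\varphi$.

### 5.3 Unary steps

**Lemma 5.** *A sequence of consecutive (S4) steps starting from an instance $J_0$ of size $m$ has length at most $m^3$.*

*Proof.* Let $\chi_0$ be the valuation at the start of the sequence. When $\alpha$ is expanded, reuse the name $\alpha$ for the single new variable. The current instance is then always $J_0$ with each variable $\alpha$ replaced by a unary term $w_\alpha[\alpha]$, and $\chi_0\alpha=w_\alpha[\chi\alpha]$. Put
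$$\lambda(\alpha)=h(\chi_0\alpha)-h(\chi\alpha).$$
These numbers start at 0. Each step strictly increases one of them and leaves the others unchanged.

Consider a step at $(i,p)$ that expands $\alpha$, and let $\beta$ be the variable of $s$. Some prefix $p_0$ of $p$ is an occurrence of $\alpha$ in the $i$-th right side of $J_0$. There are two possibilities for the $i$-th left side of $J_0$.

* It has a variable at a prefix of $p_0$. That variable is $\beta$, and $\chi_0\alpha$ is a subterm of $\psi_i\chi_0\beta$.
* It has a non-variable subterm $w$ at $p_0$. Then $(i,p_0)$ is a redex of $J_0$. Since (S2) and (S3) did not apply to $J_0$, the term $w$ is unary. Its variable is $\beta$, and $\chi_0\alpha=w[\psi_i\chi_0\beta]$.

In both cases, the number $e=h(\chi_0\alpha)-h(\psi_i\chi_0\beta)$ satisfies
$$e\le m,\qquad e\le h(\chi_0\alpha)-h(\chi_0\beta). \tag{17}$$
The new value of $\alpha$ is $\psi_i\chi\beta$. By (U),
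$$
\begin{aligned}
\lambda_{\rm new}(\alpha)&=e+h(w_\beta[\psi_i\chi\beta])-h(\psi_i\chi\beta)\\
&\le e+h(w_\beta[\chi\beta])-h(\chi\beta)\\
&=e+\lambda(\beta).
\end{aligned}
$$

For each step, draw an edge from $\beta$ to $\alpha$ of weight $e$. By induction, $\lambda(\alpha)$ is at most the weight of some walk, possibly empty, ending at $\alpha$.

By (17), every edge has weight at most $m$ and every cycle has weight at most 0. There are at most $m$ vertices, so deleting cycles from the walk gives $\lambda(\alpha)\le m^2$. Summing over the variables bounds the number of steps by $m^3$. ∎

### 5.4 Values of forks

Put $X=\varphi x$. Call a term *tall* if its height exceeds $h(\varphi y)$. A tall term cannot be a subterm of $\varphi y$ or $\varphi z$. Let
$$\mathcal K=\{\varphi t:t\text{ is a subterm of }I\}.$$

For a given state, let $\mathcal K'$ consist of the members of $\mathcal K$ that are values of subterms of $\theta x$. Let $d\ge N$ be least such that every member of $\mathcal K'$ equals $X|_p$ for some $p$ with $|p|\le d$. Let $\mathcal F$ be the set of tall members of
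$$\mathcal K\cup\{X|_p:|p|\le d\}.$$

The set $\mathcal F$ is determined by $\mathcal K'$, and both sets can only grow during the run. Moreover,
$$|\mathcal K|\le N,\qquad d\le\max(N,|J|),\qquad |\mathcal F|\le N+N^{d+1}. \tag{18}$$

**Lemma 6.** *In every state of the run:*

1. *every fork occurring in $J$ has its value in $\mathcal F$;*
2. *if a fork $r$ occurs in $\theta\sigma_i$, then $\psi_i\chi r\in\mathcal F$.*

*Proof.* We first show that part 1 implies part 2 in any state. By part 1, the term $f=\chi r$ lies in $\mathcal F$. In particular, $f$ and $\psi_if$ are tall. We claim that
$$\psi_if=(\varphi t)|_p\quad\text{for some subterm }t\text{ of }I\text{ and some }p\text{ with }|p|\le d. \tag{19}$$

If $r$ occurs at a position $p$ of $\sigma_i$, take $t=\tau_i$.

Otherwise $r$ occurs inside $\theta\alpha$ for a variable $\alpha$ of $\sigma_i$. Since $f$ is tall, $\alpha=x$. Then $f=X|_p$ for some $p$ with $|p|\le d$: if $f\in\mathcal K$, this holds because $f\in\mathcal K'$, and otherwise it holds by the definition of $\mathcal F$.

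Since $x$ occurs in $\sigma_i$, the term $\psi_iX$ is a subterm of $\varphi\tau_i$. Its height is at least $h(X)$, so it is not a proper subterm of $\varphi x$, $\varphi y$ or $\varphi z$. Hence $\psi_iX=\varphi t$ for a subterm $t$ of $\tau_i$. This proves (19).

The term $(\varphi t)|_p$ either lies in $\mathcal K$ or equals $(\varphi\alpha)|_{p'}$ for a variable $\alpha$ and a suffix $p'$ of $p$. In the latter case, tallness forces $\alpha=x$. So $\psi_if\in\mathcal F$, which is part 2.

We now prove part 1 by induction along the run. A fork of $I$ properly contains $x$ or $y$, so its value is a tall member of $\mathcal K$.

Suppose a step replaces $\alpha$ by $q$. A fork of the new instance is either an instance of an old non-variable subterm or a subterm of $q$. In the first case, the old subterm is a fork with the same value. In the second case we inspect the step.

* In (S1), $q$ is an old subterm.
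* In (S2) and (S4), $q$ contains no fork.
* In the first case of (S3), every fork in $q=w[r']$ lies in the old subterm $r'$.
* In the second case of (S3), every fork in $q$ is a copy of a fork of $\theta\sigma_i$. Its value lies in $\mathcal F$ by part 2 for the old state.

Since $\mathcal F$ does not shrink, part 1 is preserved. ∎

### 5.5 Proof of Theorem 3

Associate with each state of the run the quadruple $(\mu_1,\mu_2,\mu_3,\mu_4)$, where

* $\mu_1=|\mathcal K\setminus\mathcal K'|$;
* $\mu_2$ is the number of members of $\mathcal F$ that are not values of non-variable subterms of $J$;
* $\mu_3$ is the number of variables of $J$;
* $\mu_4$ is the number of consecutive (S4) steps that follow immediately, which is finite by Lemma 5.

Every step decreases this quadruple lexicographically. If $\mathcal K'$ grows, then $\mu_1$ decreases. Otherwise $\mu_1$ and $\mathcal F$ are unchanged. In that case $\mu_2$ cannot increase, because non-variable subterms remain non-variable and keep their values. Furthermore:

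* (S1), (S2) and the first case of (S3) decrease $\mu_3$.
* The second case of (S3) decreases $\mu_2$. The term $\psi_i\chi r$ lies in $\mathcal F$ by Lemma 6, and it becomes the value of a non-variable subterm for the first time.
* (S4) preserves $\mu_3$ and decreases $\mu_4$.

By (16), (18) and Lemma 5, there is a computable function $G$ such that, after $k$ steps, all four entries are at most $G(N,k)$.

We finish with the standard argument for controlled descending sequences. Consider the tree of all strictly lexicographically decreasing sequences in $\mathbb N^4$ whose $k$-th member has entries at most $G(N,k)$. This tree is finitely branching and has no infinite branch, so it is finite by König's lemma. Its height $F(N)$ can be computed by constructing it level by level.

The run therefore stops within $F(N)$ steps. By (16), every solvable $I$ has a solution $\theta$ with
$$|\theta I|\le N^{3^{F(N)}}.$$
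Up to renaming, there are only finitely many such substitutions on $x,y,z$, and each can be tested by first-order matching. This decides whether $I$ is solvable. ∎
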